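\documentclass[notitlepage,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\scri}{\mathcal I^+}

\begin{document}

\title{Black hole horizons fed by cosmic background radiation: Global nature and late time evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the future of the outer apparent horizon of a spherical black hole that absorbs Cosmic Background Radiation (CBR) in a universe with $\Lambda>0$. The CBR is treated as a self-gravitating gas of collisionless photons with arbitrary spectrum. If its intensity is below a fixed fraction of the vacuum energy density, we prove that the solution exists up to future infinity and settles to Schwarzschild-de Sitter. The fraction stays fixed however small the hole is compared with the Hubble radius. The outer horizon is spacelike for all time and lies strictly inside the event horizon. For final mass $M$, the accretion rate and the gap between the two horizons decay exactly as $e^{-4\kappa_ct}$, $te^{-\lambda t}$ or $e^{-\lambda t}$, according as $\Lambda M^2$ is below, at or above $2/243$. Here $\kappa_c$ is the surface gravity of the cosmological horizon and $\lambda$ is the Lyapunov exponent of the photon sphere. In the first, astrophysical, case we also find the capture cross section. We discuss what this implies for Hawking radiation.
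\end{abstract}

\maketitle

\section{Introduction}

Our subject is the outer horizon of a black hole that has formed in an expanding universe and goes on absorbing the Cosmic Background Radiation (CBR). Ellis, Goswami, Hamid and Maharaj \cite{EGHM} showed that this influx makes the outer marginally outer trapped 3-surface (the OMOTS) locally spacelike. They argued that it remains so for ever, becoming null only asymptotically, and that this may prevent complete evaporation of the hole.

Their calculation treats the CBR as a given small stress tensor at a point of the horizon. It does not evolve the radiation or the geometry, so it cannot establish the statements about the far future. Here we solve the coupled initial value problem, prove those classical statements, and find the exact rates involved.

\subsection{The context}

\subsubsection{The cosmic context}

After decoupling the CBR photons stream freely, so the appropriate model is the Einstein--massless Vlasov system with $\Lambda=3H^2>0$. Two features of the real situation matter. The radiation fills all of space and has a Planck spectrum, so it has compact support in neither position nor momentum. Also $HM\sim10^{-23}$ for a solar mass hole, so a stability theorem whose constants degenerate as $HM\to0$ would say little about it. Three questions arise.

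\subsubsection{Key question 1: Spacelike for how long?}

The local rules for the causal character of a marginally trapped tube are well established \cite{Hay,Booth,AMS}. Williams \cite{Wil} gave conditions on a given spherical spacetime under which such a tube is achronal and approaches the event horizon, and an example in which no tube does so \cite{Wil2}. Thus the global behaviour has to be obtained from the dynamics.

The closest dynamical result is that of Velozo Ruiz \cite{Vel}, who proved nonlinear stability of Schwarzschild spacetime for the spherical Einstein--massless Vlasov system, with $\Lambda=0$ and small compactly supported data. For $\Lambda>0$, slowly rotating black holes are stable in vacuum \cite{HV}, and estimates uniform as $\Lambda\to0$ have recently been obtained for the linear Teukolsky equation \cite{FST}. We know of no corresponding nonlinear result for a photon gas with $\Lambda>0$.

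\subsubsection{Key question 2: Redshift or photon sphere?}

A Schwarzschild hole in a steady bath accretes with cross section $27\pi M^2$ \cite{Wie}. In an expanding universe the bath is redshifted away, while photons that linger near $r=3M$ keep their energy and fall in late. Decay of photon gases on Schwarzschild spacetime has been studied in detail \cite{Big,BV}. We need to know which of the two effects controls the influx when $\Lambda>0$, and this requires lower bounds as well as upper bounds.

\subsubsection{Key question 3: Where is the event horizon?}

Radiation emitted just outside a spacelike OMOTS falls into the hole. This has been used to argue that the influx can turn Hawking radiation off while it is significant \cite{EGHM,FE}. To assess the argument we need the width of the layer between the OMOTS and the event horizon, and the redshift of the rays that do escape.

\subsection{The dynamical horizons}

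Suppose that the CBR intensity is at most a small multiple $\epsilon$ of $\Lambda$, in the sense of (\ref{small}) below. We prove the following.
\begin{itemize}
\item The solution exists globally, from inside the hole out to a smooth spacelike future infinity $\scri$. The allowed $\epsilon$ does not shrink as $HM\to0$ (Theorem \ref{global}).
\item There is exactly one spherical OMOTS in this region. It is spacelike at all times, and its mass increases strictly (Theorem \ref{mots}).
\item The accretion rate and the gap to the event horizon obey matching upper and lower bounds, with a transition at $\Lambda M^2=2/243$. Escaping rays have the usual exponential redshift (Theorem \ref{rates}).
\item Below the transition the accretion law has an explicit cross section, which depends on the time delay of the captured rays (Theorem \ref{law}).
\end{itemize}

\subsection{This paper}

We assume spherical symmetry and start the evolution after the star has passed well inside the horizon. The inner horizon of \cite{EGHM} lies within the star and is not studied here. All theorems are classical.

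Several tools are borrowed. Integration of the Liouville equation over frequency is standard in radiative transfer \cite{Lin}, and conformal rescaling has been applied to photon gases in \cite{JTV}. In vacuum our slicing reduces to that of Mavrogiannis \cite{Mav}, which is related to the work of Holzegel and Kauffman \cite{HK}. The quantity $W\mu$ below then corresponds to the decaying weight used in \cite{Vel,BV}. Control of derivatives by geodesic deviation goes back to Rein and Rendall \cite{RR}. The new ingredients are a nonlinear gauge in which $W\mu$ obeys an exact linear equation, a weighted estimate uniform in $HM$, and the late time asymptotics.

We use $G=c=1$ and signature $(-,+,+,+)$. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. The letters $c,C$ denote positive constants.

\section{Conformal description of the spacetime}

Let $r$ be the area radius and $u=1/r$. We choose a time $\tau$ with lapse $r$, so that
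\be\label{metric}
ds^2=u^{-2}\left[-d\tau^2+\ell^{-2}(du+w\,d\tau)^2+d\Omega^2\right],\qquad \ell>0 .
\ee
The unit normal to the slices is $n=u(\partial_\tau-w\partial_u)$ and the outward radial unit vector is $e=-u\ell\,\partial_u$. We use rescaled dot and hat derivatives, and one further scalar $s$:
\be
\dot X=(\partial_\tau-w\partial_u)X,\qquad \hat X=-\ell\,\partial_uX,\qquad s=(\hat w-\dot\ell)/\ell .
\ee
Then $(\hat X)\dot{}-(\dot X)\hat{}=-s\hat X$. The 1+1+2 scalars used in \cite{EGHM} are $\mathcal A=\ell$, $\phi=2\ell$, $\frac23\Theta-\Sigma=2w$ and $\frac13\Theta+\Sigma=w+us$. The Misner-Sharp mass $m$, with the $\Lambda$ term removed, is defined by $\nabla_ar\nabla^ar=1-2m/r-H^2r^2$, that is
\be\label{c0}
\ell^2-w^2=u^2-2mu^3-H^2 .
\ee

Let $\mu$ be the cosine of the angle between a photon's direction and $e$. Let $I\,d\mu$ be the energy density in $d\mu$ measured by $n$, summed over frequencies. Put
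\be
J=4\pi r^4I,\qquad (\rho,Q,P)=\int_{-1}^1(1,\mu,\mu^2)\,J\,d\mu .
\ee
Thus $\rho,Q,P$ are $4\pi r^4$ times the energy density, outward flux and radial pressure.

For a trace-free stress tensor, the Einstein equations on the $[n,e]$ plane are
\[
\nabla_a\nabla_br=\Big(\frac m{r^2}-H^2r\Big)g_{ab}-4\pi r\,(T_{ab}-g_{ab}T^c{}_c),\qquad
\mathcal K=\frac{2m}{r^3}+H^2+8\pi T^c{}_c .
\]
Here the indices and the trace are two dimensional, and $\mathcal K=n(K)+K^2-e(\mathcal A)-\mathcal A^2$, with $K=w+us$, is the curvature of that plane. Taking components and using (\ref{c0}) gives the following.
\begin{itemize}
\item \textit{Evolution}:
\begin{align}
\dot w&=u-3mu^2-u^3P, &\dot\ell&=u^3Q,\label{ev1}\\
\dot s&=-s^2+6mu-1-3u^2(\rho-P), &\dot m&=-\ell Q-wP.\label{ev2}
\end{align}
\item \textit{Propagation}:
\be\label{con}
\hat w=s\ell+u^3Q,\qquad \hat\ell=sw-u+3mu^2-u^3\rho,\qquad \hat m=\ell\rho+wQ .
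\ee
\end{itemize}
These equations are regular at $u=0$. That surface is $\scri$, and it is spacelike by (\ref{c0}).

As an example, Schwarzschild-de Sitter spacetime with $27H^2M^2<1$ has $m=M$, $\ell=\lambda$, $w=\bar w$ and $s=\bar s$, where
\be\label{sds}
\lambda^2=\frac1{27M^2}-H^2,\qquad \bar w=\frac{(1-3Mu)\sqrt{1+6Mu}}{\sqrt{27}\,M},\qquad
\bar s=-\partial_u\bar w=\frac{\sqrt{27}\,Mu}{\sqrt{1+6Mu}} .
\ee
These satisfy
\be\label{ids}
\bar w^2=\frac1{27M^2}-u^2+2Mu^3,\qquad \bar w\bar s=u-3Mu^2,\qquad -\bar w\,\partial_u\bar s=-\bar s^2+6Mu-1 .
\ee
The Killing time is $t=\tau/\lambda$. The cosmological horizon $u_c$, the photon sphere $1/(3M)$ and the black hole horizon $u_h$ are the points where $\bar w=\lambda,0,-\lambda$. By (\ref{ids}) the increasing function $\bar s$ takes there the values
\be\label{svals}
s_c=\kappa_c/\lambda\ <\ 1\ <\ s_h=\kappa_h/\lambda ,
\ee
where $\kappa_c$ and $\kappa_h$ are the surface gravities.

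\section{Null geodesics and the radiation field}

\subsection{Propagation of the photons}

Let $\omega$ be the frequency measured by $n$ and put $W=r\omega$. A prime denotes $d/d\tau$ along a ray, so that $X'=\dot X+\mu\hat X$ for spacetime scalars. The geodesic equation for (\ref{metric}) is
\be\label{rays}
u'=-(w+\ell\mu),\qquad \mu'=-s\mu(1-\mu^2),\qquad W'=-s\mu^2W .
\ee
The angular momentum $L=W\sqrt{1-\mu^2}$ is conserved. The advantage of the gauge is that
\be\label{lin}
(W\mu)'=-s\,W\mu
\ee
holds exactly, whatever the matter distribution. In particular $\mu$ never changes sign.

By Liouville's theorem $J/W^4$ is constant along rays, so
\be\label{liou}
\dot J+\mu\hat J-s\mu(1-\mu^2)\,\partial_\mu J+4s\mu^2J=0 .
\ee
The spectrum has dropped out. Once the metric is known, the full distribution function is recovered by transport along geodesics. The first two moments of (\ref{liou}) are
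\be\label{mom}
\dot\rho+\hat Q+s(\rho+P)=0,\qquad \dot Q+\hat P+2sQ=0 .
\ee
We also need the energy $E=W(\ell+w\mu)$, which in vacuum is the Killing energy. Equations (\ref{ev1}), (\ref{con}) and (\ref{rays}) give
\be\label{Eprime}
E'=Wu^3\left[(1+\mu^2)Q-\mu(\rho+P)\right]=Wu^3\int_{-1}^1(\tilde\mu-\mu)(1-\mu\tilde\mu)\,J(\tilde\mu)\,d\tilde\mu .
\ee

\subsection{The initial value problem}

We work on $0\le u\le1$ and regard (\ref{ev1}), (\ref{ev2}), (\ref{liou}) as transport equations for independent unknowns $(w,\ell,s,m,J)$. Suppose that
\be\label{out}
\ell>0,\qquad w>\ell\ \text{ at }u=0,\qquad w<-\ell\ \text{ at }u=1 .
\ee
Then every characteristic traced backwards stays in the domain, and no boundary conditions are needed. The usual iteration along characteristics gives a unique smooth local solution for smooth data. It continues as long as (\ref{out}) holds uniformly and the unknowns are bounded in $C^1$.

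\begin{lemma}\label{constraints}
If (\ref{c0}) and (\ref{con}) hold initially, they hold at all times. The solution then satisfies all the Einstein equations.
\end{lemma}

\begin{proof}
Let $C_0,C_w,C_\ell,C_m$ be the left minus the right sides of (\ref{c0}) and (\ref{con}). The evolution equations give $\dot C_0=0$, so $C_0=0$. Its hat derivative gives $\ell C_\ell=wC_w-u^3C_m$. The commutator of dot and hat now has $s+C_w/\ell$ in place of $s$. Using this and (\ref{mom}) we find
\[
\dot C_w=-(s+\hat w/\ell)\,C_w-3u^2C_m,\qquad \dot C_m=-sC_m-(P+\hat m/\ell)\,C_w-QC_\ell .
\]
This system is linear and homogeneous, so its solution vanishes.
\end{proof}

\begin{lemma}\label{cont}
Such a solution continues as long as (\ref{out}) holds uniformly and $w,\ell,s,m,J$ are bounded.
\end{lemma}

\begin{proof}
Consider a bounded time interval. The field equations bound $\dot s$ and all first derivatives of $w,\ell,m$. In the linearisation of (\ref{rays}), the only coefficient not yet bounded is $\mu\,\partial_us=(\dot s-s')/\ell$. It contributes $(1-\mu^2)s'\delta u/\ell$ to $\delta\mu'$ and $\mu s'\delta u/\ell$ to $(\delta\ln W)'$. Therefore the variables
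\[
\delta u,\qquad \delta\mu-(1-\mu^2)\,s\,\delta u/\ell,\qquad \delta\ln W-\mu s\,\delta u/\ell
\]
obey a linear system with bounded coefficients. So the initial point of a ray and the ratio $W/W_0$ have bounded derivatives with respect to the end point. Since $J=J_0\,(W/W_0)^4$, this bounds $J$ in $C^1$. Differentiating the equation for $\dot s$ in $u$ then bounds $\partial_us$.
\end{proof}

\section{An astrophysical black hole: Global evolution}

\subsection{The data}

We choose units in which $m=1$ at $\tau=0$, $u=1$. Fix any $H_1<1/\sqrt{27}$ and let $0<H\le H_1$. In this section and the next, \emph{all constants depend only on $H_1$}. Define
\be
h=u+H,\qquad x=H/h\le1,\qquad \zeta=1+\mu+h^2,\qquad \N=\int_{-1}^1\zeta^2J\,d\mu .
\ee
The free datum is a smooth function $J_0(u,\mu)$ on $[0,1]\times[-1,1]$ with
\be\label{small}
0\le J_0\le\epsilon H^2\zeta^{-4}.
\ee
We fix the shape of the initial slice by requiring $s=\bar s$ on it and $w=\bar w$ at $u=1$, both with $M=1$. The constraints then determine $w$, $m$ and $\ell$ by integration from $u=1$.

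Condition (\ref{small}) has a simple meaning. An observer boosted radially from $n$ with Doppler factor $h$ measures the frequency $\frac12\omega[(1+\mu)/h+h(1-\mu)]\asymp\omega\zeta/h$. For $r\ge6$ this observer has a bounded boost relative to the de Sitter Hubble flow. In that frame (\ref{small}) says that the intensity is $\lesssim\epsilon\Lambda(1+Hr)^{-4}$. Far from the hole the slice follows an outgoing light cone, along which the de Sitter scale factor is $1+Hr$. So this is the profile of a cosmic radiation bath, and $\epsilon$ measures $\rho_{CBR}/\rho_\Lambda$.

Let $M(\tau)=m(\tau,1)$. Evaluate (\ref{sds}) with this mass, and put $V=w-\bar w$, $Y=s-\bar s$ and $\beta=H/16$.

\begin{theorem}\label{global}
There is $\epsilon_0>0$, depending only on $H_1$, such that for $\epsilon\le\epsilon_0$ these data have a smooth solution on $\tau\ge0$, $0\le u\le1$. It satisfies
\be\label{est}
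\N+h|m-M|+|V|+\frac{|Y|}h\lesssim\epsilon\,x^{3/2}e^{-\beta\tau},\qquad
\Big|\frac{dM}{d\tau}\Big|\lesssim\epsilon H^{3/2}e^{-\beta\tau}.
\ee
In particular $M(\tau)$ has a limit within $C\epsilon H^{1/2}$ of $1$, and the solution tends to Schwarzschild-de Sitter spacetime with that mass.
\end{theorem}

We prove this in the next three subsections by a continuity argument. Fix a small $\eta>0$, depending only on $H_1$, and consider a time interval on which
\be\label{boot}
|M-1|+h|m-M|+|V|+|Y|/H\le\eta,\qquad \N\le\eta\,x^{3/2}e^{-\beta\tau}.
\ee

\subsection{Geometry of the slices}

By (\ref{c0}) and (\ref{ids}), $\ell^2=\lambda^2+w^2-\bar w^2-2(m-M)u^3$. Hence $\ell\asymp1$. Also $w\gtrsim1$ for $u\le1/6$, and $w+\ell\le-c$ at $u=1$. At $u=0$ we have $w^2-\ell^2=H^2$, so (\ref{out}) holds.

There is a constant $C_1$ such that
\be\label{lw}
|\ell-w|\lesssim h^2,\qquad \ell-w+C_1H^2\asymp h^2 .
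\ee
Where $w\le0$ this is clear, because $h\asymp1$ there. Where $w>0$ we have $\ell+w\asymp1$ and $\frac14\le1-2mu\le2$, so it follows from (\ref{c0}). Writing $\ell+w\mu=\ell(1+\mu)-\mu(\ell-w)$, we deduce
\be\label{weights}
|\ell+w\mu|\lesssim\zeta\quad\text{for all }\mu,\qquad \ell+w\mu+C_1H^2\asymp\zeta\quad\text{for }\mu\le0 .
\ee

We can now check the data. Initially $Y=0$, and (\ref{small}) gives $\N\le\epsilon x^2$. Since $\zeta\ge h^2$, the constraints give $|\partial_uV|\lesssim\N/h$ and $|\partial_um|\lesssim\N/h^2$. Integrating from $u=1$ gives $|V|+h|m-1|\lesssim\epsilon x^2$. By continuity in $u$ the data exist on all of $[0,1]$, and they satisfy (\ref{boot}) strictly if $\epsilon$ is small.

\subsection{Redshift of the CBR}

Since $\bar s\ge u$, we have $s\ge H/4$ for $u\ge H/2$, and $s\ge-H$ everywhere. For $u\le H/2$, equation (\ref{c0}) gives $w^2-\ell^2\ge H^2/2$, so every ray has $u'\le-cH^2$. A ray that enters this region therefore reaches $\scri$ within a time $C/H$. With $s_-=\max(-s,0)$, it follows that along every ray
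\be\label{sint}
\int_0^\tau s_-\,d\tau\lesssim1,\qquad \int_0^\tau s\,d\tau\ge\tfrac14H\tau-C .
\ee

We next show that photons are never much blueshifted in the cosmic frame:
\be\label{noblue}
W\zeta\lesssim W_0\zeta_0 .
\ee
The subscript $0$ denotes the initial value on the ray. For $\mu\ge0$ we have $\zeta\asymp1$, and (\ref{noblue}) follows from (\ref{rays}) and (\ref{sint}).

For $\mu<0$ put $\mathcal E=E+C_1H^2W$, so that $\mathcal E\asymp W\zeta$ by (\ref{weights}). Each of $|\tilde\mu-\mu|$ and $1-\mu\tilde\mu$ is at most $(1+\mu)+(1+\tilde\mu)\le2\zeta\tilde\zeta/h^2$. Hence (\ref{Eprime}) gives $|E'|\le4W\zeta^2\N/h$, and
\[
(\ln\mathcal E)'\le C\,(\zeta\N/h+s_-).
\]
Now $-u'=\ell(1+\mu)-(\ell-w)$, so (\ref{lw}) gives $c\zeta\le-u'+Ch^2$. Also $(x^{3/2})'=-\frac32x^{3/2}u'/h$ and $x^{3/2}h\le H$. Thus by (\ref{boot})
\[
c\int_0^\tau\frac{\zeta\N}{h}\,d\tau\le\int_0^\tau e^{-\beta\tau}\left[\tfrac23(x^{3/2})'+CH\right]d\tau\le\tfrac43+16C ,
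\]
where the first term was integrated by parts. This proves (\ref{noblue}), with a constant independent of $H$.

We now have two bounds on the same quantity. The first is (\ref{noblue}), and the second follows from (\ref{lin}), (\ref{sint}) and $\zeta_0\ge H^2$:
\[
\frac W{W_0\zeta_0}\lesssim\frac1\zeta,\qquad \frac W{W_0\zeta_0}\lesssim\frac{e^{-H\tau/4}}{H^2|\mu|}.
\]
By (\ref{small}), $J\le\epsilon H^2(W/W_0\zeta_0)^4$. The first bound alone gives $J\lesssim\epsilon H^2\zeta^{-4}$, so $J$ is bounded. Using the first to the power $15/4$ and the second to the power $1/4$ gives
\be\label{Ndecay}
J\lesssim\epsilon H^{3/2}e^{-\beta\tau}|\mu|^{-1/4}\zeta^{-15/4},\qquad\text{hence}\qquad \N\lesssim\epsilon\,x^{3/2}e^{-\beta\tau}.
\ee

\subsection{Back reaction on the metric}

At $u=1$ we have $dM/d\tau=\dot m-w\hat m/\ell=O(\N)$, which is the second estimate in (\ref{est}). Integrating it gives $|M-1|\lesssim\epsilon H^{1/2}$. By (\ref{con}) and (\ref{weights}), $|\partial_um|\lesssim\N/h^2$. Integration from $u=1$ gives the estimate for $m-M$.

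For $V$ and $Y$, equations (\ref{ev1}), (\ref{ev2}) and (\ref{ids}) give
\begin{align}
\dot V&=-\bar sV-3(m-M)u^2-u^3P-\partial_M\bar w\,\frac{dM}{d\tau},\label{Veq}\\
\dot Y&=-(s+\bar s)Y+V\partial_u\bar s+6(m-M)u-3u^2(\rho-P)-\partial_M\bar s\,\frac{dM}{d\tau}.\label{Yeq}
\end{align}
Both have the form $\dot X=-pX+f$, with $p\ge1/6>2\beta$ for $u\ge1/6$ and $p\ge-1$ elsewhere. For such an equation and fixed $a>0$,
\be\label{transp}
|f|\lesssim e^{-\beta\tau}h^{-a-1},\quad |X|_{\tau=0}\lesssim h^{-a}\qquad\Longrightarrow\qquad |X|\lesssim e^{-\beta\tau}h^{-a}.
\ee
To see this, note that an integral curve of $n$ has $\dot u=-w\le-c$ once $u\le1/6$. It therefore has a first part, possibly empty, in $u\ge1/6$, where $h\asymp1$ and the damping gives the bound. The remaining part lasts a bounded time and has $d\tau\lesssim|du|$, so integrating $f$ there gains one power of $h$.

In (\ref{Veq}) we have $u^3P\le\N/h$, so the source is $\lesssim\epsilon H^{3/2}e^{-\beta\tau}h^{-5/2}$. Then (\ref{transp}) with $a=3/2$ gives the estimate for $V$. In (\ref{Yeq}) we have $u^2(\rho-P)\le2\N$, so the source is $\lesssim\epsilon H^{3/2}e^{-\beta\tau}h^{-3/2}$. Then (\ref{transp}) with $a=1/2$ gives the estimate for $Y$.

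We have proved (\ref{est}) on the interval considered. Since $x^{3/2}h\le H$, it implies (\ref{boot}) with $C\epsilon$ in place of $\eta$. Choose $\epsilon_0$ with $C\epsilon_0\le\eta/2$. Then (\ref{boot}) never fails, and Lemma \ref{cont} continues the solution for all $\tau$. This proves Theorem \ref{global}. \hfill$\Box$

\section{Marginally outer trapped surfaces}

From now on we also assume that some radiation falls radially inwards at every point, as it does for the CBR:
\be\label{pos}
J_0(u,-1)>0\qquad\text{for }0\le u\le1 .
\ee
Nothing is required of the outgoing directions, so the hole may cast a shadow.

The outgoing and ingoing null expansions are positive multiples of $\Psi=w+\ell$ and $w-\ell$. A sphere with $\Psi=0$ is therefore marginally outer trapped, with negative ingoing expansion. Put
\be
k=3mu^2-u,\qquad \F=\rho-2Q+P=\int_{-1}^1(1-\mu)^2J\,d\mu .
\ee
Where $\Psi=0$, equations (\ref{ev1}) and (\ref{con}) give
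\be\label{psi}
\hat\Psi=k-u^3(\rho-Q),\qquad \hat\Psi+\dot\Psi=-u^3\F,\qquad \hat\Psi-\dot\Psi=2k-u^3(\rho-P).
\ee
These are the local relations of \cite{EGHM} in our variables. Theorem \ref{global} lets us apply them for all time.

\begin{theorem}\label{mots}
For $\epsilon_0$ small enough, each slice contains exactly one sphere $u=u_A(\tau)$ with $\Psi=0$. These spheres form a smooth hypersurface, the OMOTS, which is spacelike for all $\tau\ge0$. Its radius $r_A=1/u_A$ and mass $M_A=m(\tau,u_A)$ increase strictly, with
\be\label{growth}
\frac{du_A}{d\tau}=-\frac{\ell u^3\F}{\hat\Psi},\qquad \frac{dM_A}{d\tau}=\frac{\ell k\F}{\hat\Psi}.
\ee
\end{theorem}

\begin{proof}
By Theorem \ref{global}, $\Psi=\bar w+\lambda+O(\epsilon)$, where we may take $M=1$ on the right. The function $\bar w+\lambda$ is decreasing and has a simple zero in $[\frac13+c,\frac12]$. So $\Psi$ has a zero, and all its zeros lie within $O(\epsilon)$ of that point. There $k\ge c$ and $\rho=O(\epsilon)$, so $\hat\Psi>0$ and $\hat\Psi-\dot\Psi>0$. The first inequality shows that the zero is unique and depends smoothly on $\tau$.

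Condition (\ref{pos}) is preserved along ingoing rays, so $\F>0$. Hence $\hat\Psi^2-\dot\Psi^2<0$, and the normal to the OMOTS is timelike. Since $w=-\ell$ there, $\partial_\tau\Psi=\dot\Psi+\hat\Psi$, which gives the first formula. On the OMOTS, (\ref{c0}) gives $dM_A/du_A=-k/u^3$, which gives the second.
\end{proof}

\section{Mass of the black hole at late times}

We now fix one solution and let constants depend on it. The symbol $M$ denotes the final mass, the quantities (\ref{sds}) and (\ref{svals}) refer to it, and $t=\tau/\lambda$. By Theorem \ref{global} and (\ref{con}), uniformly in $u$,
\be\label{conv}
|w-\bar w|+|\ell-\lambda|+|s-\bar s|+|\partial_u(w\pm\ell)+\bar s|+\rho\lesssim e^{-\beta\tau}.
\ee
Hence $u_A\to u_h$, and (\ref{growth}) becomes
\be\label{flux}
\frac{dM_A}{dt}=\lambda^2\F\,(1+o(1)).
\ee

\subsection{Histories of the rays}

Put $y=W\mu/L=\mu/\sqrt{1-\mu^2}$, with $y=\pm\infty$ for radial rays. By (\ref{lin}), $y'=-sy$.

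\begin{lemma}\label{hist}
Let a ray lie in $u\ge H/2$ for $\tau_1\le\tau\le\tau_2\le\infty$. If $|y|\le1$ throughout, put $(u_*,\mu_*,s_*)=(1/(3M),0,1)$. If $y\le-1$ throughout, put $(u_*,\mu_*,s_*)=(u_c,-1,s_c)$. If $y\ge1$ throughout, put $(u_*,\mu_*,s_*)=(u_h,1,s_h)$. In each case
\be
|u-u_*|+|\mu-\mu_*|+|s-s_*|\lesssim e^{-c(\tau-\tau_1)}+e^{-c(\tau_2-\tau)},
\ee
with constants independent of the ray and of the interval.
\end{lemma}

\begin{proof}
The bound on $\mu-\mu_*$ holds because $|y|$ decreases at a rate $s\ge H/4$. Since $\bar w(u_*)=-\lambda\mu_*$, equations (\ref{rays}) and (\ref{conv}) give
\[
(u-u_*)'=\alpha\,(u-u_*)+O\big(|\mu-\mu_*|+e^{-\beta\tau}\big),
\]
where $\alpha\ge c$ is the mean of $\bar s$ between $u$ and $u_*$. Integrating backwards from $\tau_2$ bounds $u-u_*$. Then (\ref{conv}) bounds $s-s_*$.
\end{proof}

For each of $\mu=\pm1$, exactly one ray stays in the domain for all time. One is obtained as a limit of rays traced backwards from $u=1/2$ at later and later times. Any two such rays remain in $u>H/2$, so by (\ref{conv}) their separation would eventually grow exponentially, which is impossible.

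Call the ingoing one $u_C(\tau)$ and the outgoing one $u_E(\tau)=1/r_E(\tau)$. By Lemma \ref{hist} they tend to $u_c$ and $u_h$. Outgoing radial rays with $u<u_E$ must reach $\scri$. No causal curve from $u\ge u_E$ can do so, since along it $u'\ge-\Psi$. Thus $u_E$ is the event horizon, defined as the boundary of the past of $\scri$.

\subsection{The three regimes}

By (\ref{sds}), $4s_c<1$ is equivalent to $(18Mu_c-1)(24Mu_c+1)<0$. This says that the cosmological horizon lies outside $r=18M$, or $\Lambda M^2<2/243$. Define
\be
\mathcal G(t)=\begin{cases}e^{-4\kappa_ct},&\Lambda M^2<2/243,\\ t\,e^{-\lambda t},&\Lambda M^2=2/243,\\ e^{-\lambda t},&2/243<\Lambda M^2<1/9 .\end{cases}
\ee

\begin{theorem}\label{rates}
The OMOTS lies strictly inside the event horizon at all times, and as $t\to\infty$
\be
\frac{dM_A}{dt}\ \asymp\ M-M_A\ \asymp\ r_E-r_A\ \asymp\ \mathcal G(t).
\ee
An outgoing radial photon that reaches $\scri$ at time $t$ has $W/W_0\asymp e^{-\kappa_ht}$.
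\end{theorem}

\begin{proof}
Take a ray that ends on the OMOTS at time $\tau$ with direction $\mu\ne0$. It lies in $u>H/2$. Split it at a time $\tau_1$ into a first part with $|y|\ge1$ and a second with $|y|\le1$; either part may be empty.

By Lemma \ref{hist}, $\ln|y|$ drops by $\tau-\tau_1+O(1)$ on the second part. Therefore $\tau_1=\max(0,\tau+\ln|\mu|)+O(1)$. The lemma also shows that the integral of $s\mu^2$ along the whole ray is $s_*\tau_1+O(1)$, where $s_*=s_c$ for $\mu<0$ and $s_*=s_h$ for $\mu>0$. So, uniformly in $\tau$ and $\mu$,
\be\label{profile}
J(\tau,u_A,\mu)\asymp J_0(u_0,\mu_0)\,\min\left\{1,\,(|\mu|e^\tau)^{-4s_*}\right\}.
\ee
The factor $J_0$ is bounded above. If $\mu\le-Ce^{-\tau}$ with $C$ large, then $\tau_1$ is large and $\mu_0$ is close to $-1$. For these rays $J_0\ge c$, by (\ref{pos}) and compactness. Since $s_h>s_c$, integration over $\mu$ gives
\[
\F\asymp\int_0^1\min\left\{1,\,(\nu e^\tau)^{-4s_c}\right\}d\nu\asymp\mathcal G(t).
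\]
With (\ref{flux}) this gives the estimates for $dM_A/dt$ and $M-M_A$.

Now let $d=u_A-u_E$. Since $du_E/d\tau=-\Psi(\tau,u_E)$ and $\Psi(\tau,u_A)=0$, the derivative of $d$ is $\alpha d+du_A/d\tau$. Here $\alpha$ is the mean of $-\partial_u\Psi$ between the two horizons, and it tends to $s_h$. As $d$ is bounded,
\be\label{gap}
d(\tau)=\int_\tau^\infty\exp\Big(-\int_\tau^{\tilde\tau}\alpha\Big)\,\Big|\frac{du_A}{d\tilde\tau}\Big|\,d\tilde\tau .
\ee
This is positive for every $\tau$, and is $\asymp\mathcal G$ at late times by (\ref{growth}).

Finally, an escaping radial ray spends a bounded time in $u\le H/2$. Lemma \ref{hist} applied to the rest of it gives $\int s\,d\tau=s_h\tau+O(1)$. The last statement follows from (\ref{rays}).
\end{proof}

\subsection{The accretion law}

In the first regime we can replace the bounds by limits. Put $F(r)=1-2M/r-H^2r^2$, $r_c=1/u_c$ and $r_h=1/u_h$. In the final spacetime, a ray with impact parameter $b=L/E<1/\lambda$ falls from $r_c$ to $r_h$ in the advanced time
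\be\label{delay}
\Delta(b)=\int_{r_h}^{r_c}\left[\Big(1-\frac{b^2F}{r^2}\Big)^{-1/2}-1\right]\frac{dr}F .
\ee
Define also $\rho_*=(8\lambda^4/\pi)\,J(\tau,u_A,-1)$. This is the energy density of an isotropic bath as intense as the radially infalling beam, when frequencies are measured by the Killing energy. For a Planck spectrum of temperature $T$ it is $aT^4$.

\begin{theorem}\label{law}
If $\Lambda M^2<2/243$, then $e^{4\kappa_ct}\rho_*$ has a finite positive limit as $t\to\infty$, and
\be\label{sigma}
\frac1{\rho_*}\frac{dM_A}{dt}\ \longrightarrow\ \sigma=\int_0^{1/\lambda}e^{4\kappa_c\Delta(b)}\,2\pi b\,db,\qquad
\frac{r_E-r_A}{r_h-r_A}\ \longrightarrow\ \frac{4\kappa_c}{4\kappa_c+\kappa_h}.
\ee
\end{theorem}

\begin{proof}
Fix the final direction $\mu\in[-1,0)$ of a ray ending on the OMOTS at time $\tau$. Then
\[
e^{4s_c\tau}J(\tau,u_A,\mu)=J_0(u_0,\mu_0)\,\exp\Big(-4\int_0^\tau\big[s\,\mu(\tilde\tau)^2-s_c\big]\,d\tilde\tau\Big).
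\]
The second part of the ray has bounded duration, so by Lemma \ref{hist} the integrand is $O(e^{-c\tilde\tau}+e^{-c(\tau-\tilde\tau)})$. Split the integral at $\tau/2$ and let $\tau\to\infty$.

On bounded intervals starting at $0$ the rays converge to $u_C$, because every limit of them is an ingoing radial ray that exists for all time. By dominated convergence, $J_0$ and the first half together tend to a constant $A>0$ independent of $\mu$. On bounded intervals ending at $\tau$, the time-shifted rays converge by (\ref{conv}) to the Schwarzschild-de Sitter ray through $(u_h,\mu)$ at time $0$. So the second half tends to $B(\mu)^{-4}$, where on that ray
\[
B(\mu)=\lim_{\tau\to-\infty}e^{s_c\tau}\,W(\tau)/W(0).
\]

To evaluate $B$, note that $E$ and $L$ are conserved on this ray. At the horizon $E=\lambda(1-\mu)W(0)$, while $W(\lambda-\bar w)\to E$ as $\tau\to-\infty$. The advanced time is $v=\lambda^{-1}\left[\tau-\int du/(\lambda-\bar w)\right]$. Since $\lambda-\bar w$ has a simple zero at $u_c$ with slope $s_c$, the ratio of $e^{\kappa_cv}$ to $e^{s_c\tau}/(\lambda-\bar w)$ tends to a fixed positive constant as $u\to u_c$. Hence $B(\mu)$ is a constant multiple of $(1-\mu)e^{-\kappa_c\Delta(b)}$, where
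\[
b^2=\frac{1+\mu}{\lambda^2(1-\mu)},\qquad d(b^2)=\frac{2\,d\mu}{\lambda^2(1-\mu)^2}.
\]
The case $\mu=-1$ gives the statement about $\rho_*$. In general
\[
\frac{J(\tau,u_A,\mu)}{J(\tau,u_A,-1)}\ \longrightarrow\ \frac{16\,e^{4\kappa_c\Delta(b)}}{(1-\mu)^4}\qquad(\mu<0).
\]
By (\ref{profile}) this ratio tends to zero for $\mu>0$, and it is dominated by $C|\mu|^{-4s_c}$, which is integrable. Therefore $\F/J(\tau,u_A,-1)\to8\lambda^2\sigma/\pi$, and (\ref{flux}) gives the first limit.

It follows that $|du_A/d\tau|$ is asymptotic to a constant times $e^{-4s_c\tau}$. So $u_A-u_h$ is asymptotic to $|du_A/d\tau|/(4s_c)$, and by (\ref{gap}) $d$ is asymptotic to $|du_A/d\tau|/(4s_c+s_h)$. This gives the second limit.
\end{proof}

As a check, write (\ref{delay}) as $\Delta=\int_{u_c}^{u_h}b^2\,du/[S(1+S)]$, with $S^2=1-b^2\lambda^2+b^2\bar w^2$. This shows that $\Delta\lesssim M(1+|\ln(1-b^2\lambda^2)|)$ uniformly for small $HM$. Since $\kappa_cM\to0$ as $HM\to0$, we get $\sigma/M^2\to27\pi$, the steady state value of \cite{Wie}.

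\section{Discussion: Consequences for Hawking radiation}

We can now answer the three questions of the Introduction.

\subsubsection{Spacelike for how long:}

Classically the OMOTS is spacelike for ever and the mass rises to a finite limit, as proposed in \cite{EGHM}. By (\ref{growth}) the growth does not stop when the radiation terms fall below $\Lambda$.

However, by (\ref{psi}) the margin by which the OMOTS is spacelike is proportional to $\F$, and we have shown that $\F$ decays exponentially. The CBR therefore cannot outweigh a steady negative energy flux indefinitely, in agreement with the late time picture of \cite{FE}. As a rough estimate only, the CBR temperature falls from $2.7$\,K to the Hawking temperature $6\times10^{-8}$\,K of a solar mass hole in about $18$ Hubble times. We have not solved the semiclassical equations that would describe the subsequent evolution.

\subsubsection{Redshift or photon sphere:}

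For astrophysical holes the cosmological redshift sets the rate. The cross section (\ref{sigma}) exceeds the geometric value $\pi/\lambda^2$, because delayed photons left the bath when it was hotter. The delay diverges logarithmically at the critical impact parameter, and at $\Lambda M^2=2/243$ this makes $\sigma$ diverge. For heavier holes the late influx consists of photons stored near the photon sphere.

The threshold $\epsilon_0$ does not depend on the mass of an astrophysical hole. We have not computed its numerical value, so we do not claim that the present ratio $\rho_{CBR}/\rho_\Lambda\sim10^{-4}$ is already below it.

\subsubsection{Where is the event horizon:}

The layer outside the OMOTS from which nothing escapes does exist, but its width decays like $\mathcal G(t)$. For astrophysical holes it is eventually a fraction of about $16HM$ of the growth in radius that is still to come, by (\ref{sigma}).

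The rays that reach $\scri$ at late times stay close to the event horizon, outside this layer. By Theorem \ref{rates} they are redshifted by the factor $e^{-\kappa_ht}$, even though the OMOTS is spacelike at every time. An exponential redshift of this kind is the geometrical input to the standard derivations of the Hawking effect \cite{Haw,BLSV}. So the spacelike nature of the OMOTS does not remove that input. The quantum stress tensor on these spacetimes, and the extension to rotating holes, remain to be worked out.

\end{document}
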